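\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cg}{\mathcal G}
\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Trapped ground states: a short proof]{A short proof of non-degeneracy and orbital stability for ground states in a general trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanislavova and Stefanov studied the normalized ground states of the $L^2$ subcritical Schr\"odinger equation driven by $(-\Delta)^s+V$, where $0<s\le1$ and $V$ is a general radial trap. Their theorem on non-degeneracy and orbital stability rests on the oscillation theorem of Frank, Lenzmann and Silvestre, which is proved by a continuation in $s$.

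We give a short proof which does not quote that theorem. An integration by parts shows that, for increasing $W$, a radial solution of $((-\Delta)^s+W-\mu)z=1$ cannot vanish at the origin. Comparing two poles of $z(0)$ in $\mu$ then replaces the continuation. Non-radial directions are handled by one reflection inequality, and stability follows because there are only finitely many ground states. The data must be close to the wave in energy: an example shows that closeness in $H^s$ alone, as in the original wording, does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger wave held in place by an external potential is the basic model of a confined condensate. Two of the first questions about its ground states are whether they are non-degenerate and whether they are stable. For fractional dispersion and a general radial trap, both were taken up by Stanislavova and Stefanov \cite{SS}. Our purpose is to give a simpler proof of their result. We begin with the setting.

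\subsection{The model}
The equation is
\begin{equation}\label{nls}
iu_t+(-\Delta)^su+V(x)u-|u|^{p-1}u=0,\qquad (t,x)\in\R_+\times\rn .
\end{equation}
Throughout the paper, $n\ge1$, $0<s\le1$, $1<p<1+\frac{4s}n$, and $V$ belongs to the following class from \cite{SS}.

\begin{definition}
A radial potential $V=V(r)\ge0$, $r=|x|$, is trapping if it is $C^1$, $V'(r)>0$ for $r>0$, $V(r)\to\infty$ as $r\to\infty$, and $V(r)\le C(1+r)^N$ for some $C,N$.
\end{definition}

Put $A=(-\Delta)^s$ and $\ch=A+V$. The energy space is $X_s=H^s(\rn)\cap L^2(V\,dx)$, with $\|u\|_{X_s}^2=\dpr{(\ch+1)u}{u}$. The energy and the mass are
$$
E[u]=\frac12\dpr{\ch u}{u}-\frac1{p+1}\int_{\rn}|u|^{p+1}dx,\qquad P[u]=\int_{\rn}|u|^2dx .
$$
A positive profile $\phi$ gives a standing wave $e^{-i\omega t}\phi$ exactly when
\begin{equation}\label{el}
(\ch+\omega)\phi=\phi^p .
\end{equation}

\subsection{Earlier work}
For $s=1$ and $V=|x|^2$, uniqueness and non-degeneracy of positive solutions are known by ODE methods \cite{KT,HO,BO}. Stability of the set of constrained minimizers was shown in \cite{Z}, and for the fractional oscillator in \cite{DH}.

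For $s<1$, the standard route to non-degeneracy is the oscillation theorem of Frank, Lenzmann and Silvestre \cite{FLS}, which followed the one-dimensional work \cite{FL}. It says that the second radial eigenfunction $w$ of $A+W$, with $W$ radially non-decreasing, changes sign exactly once. Its proof has three parts. A nodal count for the Caffarelli--Silvestre extension allows at most two sign changes. A monotonicity formula of Cabr\'e--Sire type \cite{CSi} gives $w(0)\ne0$. A continuation to $s=1$ then removes the second sign change. Fall and Weth \cite{FW}, working in a ball, observed that a single sign change is equivalent to $w(0)\int w<0$. They too obtain this inequality by continuation from the Laplacian.

The proof in \cite{SS} applies the theorem of \cite{FLS} to truncated potentials, as do the recent papers \cite{APZ,GWZ} on other equations. It then treats the higher spherical harmonics by a Perron--Frobenius argument and by differentiating \eqref{el}, which requires a regularity theory for $\phi$. A different approach to non-degeneracy, by convexity, was recently found in \cite{JZZ} for $n=1$ and $V=0$.

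\subsection{Main results}
Fix $\lambda>0$ and consider
\begin{equation}\label{min}
m=\inf\{E[u]:u\in X_s,\ P[u]=\lambda\}.
\end{equation}
A non-negative minimizer is called a (normalized) ground state.

\begin{theorem}\label{th1}
The problem \eqref{min} has a minimizer, and every minimizer is of the form $e^{i\theta}\phi$ with $\phi$ a ground state. Every ground state is positive, bounded, radial and strictly decreasing in $|x|$, and it solves \eqref{el} weakly for some $\omega\in\R$.
\end{theorem}

As in \cite{SS}, we do not study the Cauchy problem. We need only the following notion.

\begin{definition}
A solution $u\in C([0,\infty);L^2)$ of \eqref{nls} is conservative if $u(t)\in X_s$ for all $t$, and $E[u(t)]$ and $P[u(t)]$ are constant.
\end{definition}

\noindent{\bf Note:} In \cite{SS} it is assumed that \eqref{nls} is globally well-posed in $H^s$, with $E$ and $P$ conserved. Under that assumption, every datum in $X_s$ generates a conservative solution.

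\begin{theorem}\label{th2}
Every ground state $\phi$ is non-degenerate: the operator
$$
\cl_+=(-\Delta)^s+V+\omega-p\phi^{p-1}
$$
has $\Ker\cl_+=\{0\}$. Moreover, $e^{-i\omega t}\phi$ is orbitally stable. That is, for every $\epsilon>0$ there is $\delta>0$ such that every conservative solution with
\begin{equation}\label{data}
\|u(0)-\phi\|_{L^2}<\delta,\qquad E[u(0)]<E[\phi]+\delta
\end{equation}
satisfies
$$
\sup_{t\ge0}\,\inf_{\theta\in\R}\|e^{i\theta}u(t)-e^{-i\omega t}\phi\|_{X_s}<\epsilon .
$$
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Condition \eqref{data} holds whenever $\|u(0)-\phi\|_{X_s}$ is small, and the conclusion controls the $H^s$ distance. The wording in \cite{SS} asks only that $\|u(0)-\phi\|_{H^s}$ be small. In that form the assertion is false, as we show in Section \ref{sec:ex}. The argument in \cite{SS} also uses that $E[u(0)]$ is close to $E[\phi]$.
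\item The stability proof in the arXiv version of \cite{SS} infers that $\cl_+$ is coercive on $\{\phi\}^\perp$ from $\cl_+|_{\{\phi\}^\perp}\ge0$ and $\Ker\cl_+=\{0\}$. This step also needs $\dpr{\cl_+^{-1}\phi}{\phi}\neq0$, since otherwise the quadratic form vanishes at $\cl_+^{-1}\phi\in\{\phi\}^\perp$. Our proof needs no such condition.
\item The main new point is that $w(0)\int w<0$ can be read off from the resolvent, at fixed $s$ and for a fixed potential (Lemmas \ref{origin} and \ref{sign}). The second is that the elementary inequality \eqref{gap} excludes non-radial kernel elements. Thus there is no continuation, no decomposition in spherical harmonics and no modulation analysis. The only regularity of $\phi$ used for non-degeneracy is its boundedness.
\item Several ideas are borrowed. The case $c=0$ of Lemma \ref{origin} is a version of \cite[Theorem 2.1]{FLS}. The nodal count and the final orthogonality argument go back to \cite{FL,FLS}, and the role of $w(0)\int w$ is from \cite{FW}. The truncation and Proposition \ref{spec} are as in \cite{SS}. Polarization was applied to second eigenfunctions, in a different way, in \cite{BBDG}. The stability scheme is that of Cazenave and Lions \cite{CL}, and analyticity of the mass was used to count minimizers in \cite{LRN}. All of the borrowed steps are proved below.
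\end{itemize}

Section \ref{sec:2} lists the standard facts that we quote. Section \ref{sec:3} constructs the ground states. Section \ref{sec:4} proves the oscillation theorem, then non-degeneracy, then stability. The Appendix contains the pointwise bounds, which come from the maximum principle.

\section{Preliminaries}\label{sec:2}

\subsection{Function spaces and the fractional Laplacian}
We write $\dpr{Af}{g}$ for the quadratic form on $H^s$, and $H^\infty=\bigcap_kH^k$. A prime denotes the derivative in $r$. The space $C_c^\infty$ is dense in $X_s$. Since $V\to\infty$, the Rellich and Sobolev theorems show that $X_s$ embeds compactly in $L^2\cap L^{p+1}$.

For $s<1$, the form $\dpr{Au}{u}$ is a positive multiple of $\iint|u(x)-u(y)|^2|x-y|^{-n-2s}dxdy$. In particular, for $\chi\in C_c^\infty$ and $x$ outside its support,
\begin{equation}\label{off}
A\chi(x)=-c\int\chi(y)|x-y|^{-n-2s}dy,\qquad c>0 .
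\end{equation}
For all $s\le1$, $u\in H^s$ and real $d\in H^s$,
\begin{equation}\label{markov}
\dpr{A|u|}{|u|}\le\dpr{Au}{u},\qquad \dpr{Ad}{d_+}\ge0 .
\end{equation}
The operator $(A+1)^{-1}$ is convolution with a kernel $G>0$, which lies in $L^a$ whenever $0\le1-\frac1a<\frac{2s}n$ and $a<\infty$. For $s<1$ and $|x|\ge1$ one has $G(x)\le C|x|^{-n-2s}$; see \cite[Lemma C.1]{FLS}.

\subsection{Two-point rearrangement}
For a unit vector $e$ and $a>0$, let
$$
\Pi=\{x:x\cdot e>a\},\qquad \sigma x=x-2(x\cdot e-a)e .
$$
Then $|\sigma x|<|x|$ on $\Pi$. Conversely, every pair with $|y|<|x|$ has the form $y=\sigma x$, $x\in\Pi$, for exactly one choice of $(e,a)$. The polarization $u^\sigma$ equals $\min(|u|,|u\circ\sigma|)$ on $\Pi$ and $\max(|u|,|u\circ\sigma|)$ elsewhere. It has the same $L^q$ norms as $u$, and for $u\in H^s$ it satisfies \cite{Ba,BS}
\begin{equation}\label{pol}
\dpr{Au^\sigma}{u^\sigma}\le\dpr{Au}{u}.
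\end{equation}

\subsection{The extension}
Let $s<1$. For real $f\in H^s$ and $y>0$, set
$$
\ce f(x,y)=c_{n,s}\int_{\rn}\frac{y^{2s}f(\xi)\,d\xi}{(|x-\xi|^2+y^2)^{\frac{n+2s}2}},\qquad
\cd(F_1,F_2)=\kappa_s\iint_{y>0}y^{1-2s}\nabla F_1\cdot\nabla F_2\,dxdy,
$$
with the normalizing constants of \cite{CS}. The function $\ce f$ is real-analytic for $y>0$ and has trace $f$. If $f$ is bounded and continuous, $\ce f$ is continuous up to $y=0$. If $\cd(F,F)<\infty$ and $F(\cdot,y)\to g\in H^s$ in $L^2$ as $y\to0$, then \cite{CS}
\begin{equation}\label{ext}
\cd(\ce f,F)=\dpr{Af}{g}.
\end{equation}
Consequently $\cd(F,F)\ge\dpr{Ag}{g}$, with equality only for $F=\ce g$.

\section{Existence of the ground states}\label{sec:3}

\subsection{Variational construction}

\begin{proposition}\label{comp}
We have $m>-\infty$. If $P[u_j]\to\lambda$ and $\limsup E[u_j]\le m$, then a subsequence of $u_j$ converges in $X_s$ to a minimizer of \eqref{min}.
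\end{proposition}

\begin{proof}
By the Gagliardo--Nirenberg inequality,
$$
\|u\|_{L^{p+1}}^{p+1}\le C\dpr{Au}{u}^{\gamma/2}\|u\|_{L^2}^{p+1-\gamma},\qquad \gamma=\tfrac{n(p-1)}{2s}<2 .
$$
Hence $m>-\infty$ and $u_j$ is bounded in $X_s$. A subsequence converges to some $u$, weakly in $X_s$ and strongly in $L^2\cap L^{p+1}$. Then $P[u]=\lambda$ and $m\le E[u]\le\liminf E[u_j]\le m$. It follows that $\|u_j\|_{X_s}\to\|u\|_{X_s}$, so the convergence is strong.
\end{proof}

Polarization lowers the potential energy by an explicit amount, and it does not raise the other terms of $E$. Thus $E[u^\sigma]\ge m$ and \eqref{pol} give, for all $u\in X_s$ with $P[u]=\lambda$ and all $(e,a)$,
\begin{equation}\label{gap}
\int_\Pi\big(V(x)-V(\sigma x)\big)\big(|u(x)|^2-|u(\sigma x)|^2\big)_+dx\le2\,(E[u]-m).
\end{equation}
The first factor in the integrand is strictly positive. We shall use \eqref{gap} three times.

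\begin{proof}[Proof of Theorem \ref{th1}]
A minimizer $u$ exists by Proposition \ref{comp}. For any minimizer, $\phi=|u|$ is a ground state by \eqref{markov}, and the Lagrange multiplier rule gives \eqref{el}. By \eqref{gap} and Fubini's theorem, $\phi(x)\le\phi(y)$ for almost every pair with $|y|<|x|$. So $\phi$ is radial and non-increasing. It is bounded by Proposition \ref{apost} in the Appendix.

Suppose that $\phi$ vanishes outside a ball. For $s<1$, we test \eqref{el} with a bump $\chi\ge0$ supported there and get $\dpr{\phi}{A\chi}=0$, contrary to \eqref{off}. For $s=1$, uniqueness for the radial ODE gives $\phi\equiv0$. Hence $\phi>0$. The equality $\dpr{Au}{u}=\dpr{A\phi}{\phi}$ now forces $u/\phi$ to be constant. For $s<1$ this is seen from the double integral, and for $s=1$ from $|\nabla u|^2=|\nabla\phi|^2+\phi^2|\nabla(u/\phi)|^2$.

The functional $E+\frac\omega2P$ is $C^2$ on the real functions in $X_s$. It has a critical point at $\phi$, with Hessian $Q(h)=\dpr{\cl_+h}{h}$. For real $h\in X_s$ with $h\perp\phi$, we therefore have
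\begin{equation}\label{taylor}
u_t:=\sqrt\lambda\,\frac{\phi+th}{\|\phi+th\|_{L^2}}=\phi+th+O(t^2),\qquad E[u_t]-m=\frac{t^2}2Q(h)+o(t^2).
\end{equation}
Suppose that $\phi$ is constant on an open annulus. Choose $\sigma$ and a small ball $D\subset\Pi$ such that $D$ and $\sigma D$ lie in the annulus. Take $h=\chi-\chi\circ\sigma$, where $\chi\ge0$ is a bump in $D$. For $u=u_t$ and small $t>0$, the left side of \eqref{gap} is at least $ct$ with $c>0$, while the right side is $O(t^2)$. This is impossible, so $\phi$ is strictly decreasing.
\end{proof}

\subsection{Spectral properties of $\cl_+$}
From now on $\phi$ is a ground state. Since $\cl_+$ is a real operator, we may work with real functions when studying it.

\begin{proposition}\label{spec}
We have $Q\ge0$ on $\{\phi\}^\perp$ and $Q(\phi)<0$. Every $w\in\Ker\cl_+$ is orthogonal to $\phi$ and to $\phi^p$.
\end{proposition}

\begin{proof}
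The first claim follows from \eqref{taylor}. The identity $\cl_+\phi=-(p-1)\phi^p$ gives $Q(\phi)<0$ and $w\perp\phi^p$. Choose $b$ with $w-b\phi\perp\phi$. Then $0\le Q(w-b\phi)=b^2Q(\phi)$, so $b=0$.
\end{proof}

\section{Non-degeneracy and orbital stability}\label{sec:4}

\subsection{Sturm oscillation without continuation}
In this subsection $H_W=A+W$ acts on radial functions, and
\begin{equation}\label{nice}
W=M-q,\qquad M\in\R,\quad q\text{ a radial Schwartz function with }q'(r)<0\text{ for }r>0 .
\end{equation}
Thus $q>0$, and the essential spectrum of $H_W$ is $[M,\infty)$.

\begin{proposition}\label{sturm}
Suppose that the two lowest min-max values $\nu_0\le\nu_1$ of $H_W$ are less than $M$. Then $\nu_1$ has an eigenfunction $w_1$ such that, for some $r_0>0$, $w_1\ge0$ for $r\le r_0$ and $w_1\le0$ for $r\ge r_0$.
\end{proposition}

For $s=1$ this is Sturm's classical theorem, so let $s<1$. For $\mu<M$, the equation $(H_W-\mu)\zeta=g$ can be written as
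\begin{equation}\label{boot}
\zeta=(A+M-\mu)^{-1}(q\zeta+g).
\end{equation}
Hence $\zeta\in H^\infty$ if $\zeta\in L^2$ and $g\in H^\infty$. So all functions in the next two lemmas are smooth.

\begin{lemma}\label{origin}
Let $\mu<M$ and $c\in\R$, and let $\zeta\in H^\infty$ be a real radial solution of $(H_W-\mu)\zeta=cq$. If $z=c+\zeta$ vanishes at the origin, then $c=0$ and $\zeta\equiv0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{mono}
\int_0^\infty\zeta'\,A\zeta\,dr\le0 .
\end{equation}
For $t>0$, split $\zeta=f_t+g_t$, where $f_t=t(t-\Delta)^{-1}\zeta$ and $g_t=-t^{-1}\Delta f_t$. Since $\Delta=\partial_r^2+\frac{n-1}r\partial_r$ and $f_t'(0)=0$,
$$
\int_0^\infty\zeta'g_t\,dr=\int_0^\infty g_t'g_t\,dr-\frac1t\int_0^\infty f_t'\,\Delta f_t\,dr
=-\frac{g_t(0)^2}2-\frac{n-1}t\int_0^\infty\frac{(f_t')^2}r\,dr\le0 .
$$
On the Fourier side one checks that $A\zeta=\frac{\sin\pi s}\pi\int_0^\infty g_t\,t^{s-1}dt$. This integral converges in every $H^k$, hence in $L^2(dr)$, and \eqref{mono} follows.

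Now $z$ satisfies $A\zeta+(W-\mu)z=c(M-\mu)$. Multiply by $z'=\zeta'$ and integrate in $dr$. Using $z(0)=0$ and $z(\infty)=c$, we get
$$
\int_0^\infty\zeta'\,A\zeta\,dr=\frac{M-\mu}2\,c^2+\frac12\int_0^\infty W'z^2\,dr .
$$
Since $W'>0$, \eqref{mono} gives $c=0$ and $z\equiv0$.
\end{proof}

\begin{lemma}\label{sign}
We have $\nu_0<\nu_1$, and $\nu_1$ has an eigenfunction $w_1\in L^1$ with $w_1(0)>0>\int_{\rn}w_1\,dx$.
\end{lemma}

\begin{proof}
By Lemma \ref{origin} with $c=0$, no eigenfunction below $M$ vanishes at the origin. So $\nu_0$ and $\nu_1$ are simple. Let $w_0,w_1$ be the normalized eigenfunctions with $w_k(0)>0$, and put $a_k=\dpr q{w_k}$. By \eqref{markov} and simplicity, $w_0=|w_0|$, so $a_0>0$.

For $\nu_0<\mu<\nu_1$, the solution of $(H_W-\mu)\zeta_\mu=q$ is
$$
\zeta_\mu=\frac{a_0}{\nu_0-\mu}\,w_0+\frac{a_1}{\nu_1-\mu}\,w_1+\eta_\mu .
$$
Here $\eta_\mu\perp w_0,w_1$ is continuous in $\mu$ on the closed interval $[\nu_0,\nu_1]$, with values in $L^2$, and hence in every $H^k$ by \eqref{boot}. By Lemma \ref{origin} with $c=1$, the number $1+\zeta_\mu(0)$ is never zero. It tends to $-\infty$ as $\mu\downarrow\nu_0$, so it is negative throughout. Letting $\mu\uparrow\nu_1$ gives $a_1\le0$.

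If $a_1=0$, then $(H_W-\nu_1)\zeta=q$ is solvable. Adding a multiple of $w_1$ makes $1+\zeta(0)=0$, contrary to Lemma \ref{origin}. So $a_1<0$. Finally, $w_1=(A+M-\nu_1)^{-1}(qw_1)$ lies in $L^1$, and $(M-\nu_1)\int w_1=a_1<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sturm}]
Regard $U=\ce w_1$ as a continuous function on the closed quadrant $r,y\ge0$. By Lemma \ref{sign}, $U(0,0)>0$. Also $U(0,Y)<0$ for large $Y$, because $Y^nU(0,Y)\to c_{n,s}\int w_1$.

We claim that $\{U\ne0\}$ has only two components. This is Courant's argument. Suppose that $\Omega_1,\Omega_2,\Omega_3$ are distinct components. Each $U1_{\Omega_i}$ is continuous, has gradient $1_{\Omega_i}\nabla U$, and has a trace in $H^1$. Choose $(c_1,c_2)\ne0$ so that the trace $f$ of $F=(c_11_{\Omega_1}+c_21_{\Omega_2})U$ is orthogonal to $w_0$. Let $\tilde F=(c_1^21_{\Omega_1}+c_2^21_{\Omega_2})U$, with trace $\tilde f$. By \eqref{ext} and the variational characterization of $\nu_1$,
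$$
\cd(F,F)=\cd(U,\tilde F)=\dpr{Aw_1}{\tilde f}=\int(\nu_1-W)f^2\,dx\le\dpr{Af}{f}.
$$
Hence $F=\ce f$ is real-analytic for $y>0$. It vanishes on $\Omega_3$, so $F\equiv0$, a contradiction. Thus the relatively open sets $\{U>0\}$ and $\{U<0\}$ are both path connected.

Suppose that $w_1(r_1)<0<w_1(r_2)$ for some $r_1<r_2$. Join $(0,0)$ to $(r_2,0)$ by a path in $\{U>0\}$, and join $(0,Y)$ to $(r_1,0)$ by a path in $\{U<0\}$. The endpoints of these two paths alternate along the boundary of the quadrant. So the paths meet, which is absurd. We may therefore take $r_0=\inf\{r:w_1(r)<0\}$.
\end{proof}

\subsection{Non-degeneracy of the ground state}
The first assertion of Theorem \ref{th2} follows from the next two propositions.

\begin{proposition}\label{nonrad}
Every $w\in\Ker\cl_+$ is radial.
\end{proposition}

\begin{proposition}\label{rad}
There is no non-zero radial function in $\Ker\cl_+$.
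\end{proposition}

\subsubsection{Proof of Proposition \ref{nonrad}}
Since $w\perp\phi$ and $Q(w)=0$, \eqref{taylor} with $h=w$ gives $E[u_t]-m=o(t^2)$. Fix a unit vector $e$ and $\kappa>0$, and apply \eqref{gap} to $u_t$ with $a=\kappa t$, $t>0$. Writing $\bar x=x-2(x\cdot e)e$, we have $\sigma x=\bar x+2\kappa te$ and $|\sigma x|=|x-2\kappa te|$.

The monotone function $\phi$ is differentiable almost everywhere. Also $w(\sigma x)\to w(\bar x)$ in $L^2$, hence almost everywhere along a sequence $t\to0$. Divide \eqref{gap} by $t^2$ and apply Fatou's lemma along this sequence:
$$
\int_{x\cdot e>0}2\kappa\,\partial_eV\cdot2\phi\,\big(2\kappa\,\partial_e\phi+w(x)-w(\bar x)\big)_+dx=0 .
$$
Here $\phi\,\partial_eV>0$. Letting $\kappa\to0$, we find $w(x)\le w(\bar x)$ for almost every $x$ with $x\cdot e>0$. The same holds for $-w$. So $w$ is invariant under all reflections that fix the origin, and it is radial. \qed

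\subsubsection{Proof of Proposition \ref{rad}}
Suppose that $w\ne0$ is radial and $\cl_+w=0$. Then $Q\le0$ on the two-dimensional span of $\phi$ and $w$.

The potential $W=V+\omega-p\phi^{p-1}$ is increasing, bounded below, and tends to $\infty$. We approximate it from below. Take $0\le\beta\in C_c^\infty(1,2)$ with $\int\beta=1$, and set
$$
W_j(r)=\int\min\{W((r-t)_+),\,j\}\;j\beta(jt)\,dt-\frac1je^{-r^2}.
$$
Then $W_j$ satisfies \eqref{nice} with $M=j$. Moreover, $-K\le W_j\le W$ for a fixed $K$, and $W_j\to W$ almost everywhere. By min-max, the two lowest radial eigenvalues of $A+W_j$ satisfy $-K\le\nu_{0,j}\le\nu_{1,j}\le0$. Let $w_{0,j},w_{1,j}$ be orthonormal eigenfunctions, with $w_{1,j}$ as in Proposition \ref{sturm} and changing sign at $r_j$. We have
$$
\dpr{Aw_{k,j}}{w_{k,j}}+\int(W_j+K)w_{k,j}^2\,dx\le K .
$$
Since $W_j\ge\min\{W(R-2),j\}-1$ for $|x|\ge R\ge2$, both sequences are precompact in $L^2$. Along a subsequence, $w_{k,j}\to w_k$ in $L^2$, $\nu_{k,j}\to\nu_k$ and $r_j\to r_0\in[0,\infty]$. By Fatou's lemma $w_k\in X_s$, and testing against $C_c^\infty$ gives $\cl_+w_k=\nu_kw_k$.

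The functions $w_0,w_1$ are orthonormal, and $\nu_0\le\nu_1\le0$. Since $Q\ge0$ on $\{\phi\}^\perp$, we must have $\nu_1=0$. By Proposition \ref{spec},
$$
\int w_1\,\phi\,\big(\phi^{p-1}-\phi(r_0)^{p-1}\big)\,dx=0,
$$
where $\phi(0)=\sup\phi$ and $\phi(\infty)=0$. But $w_1\ge0$ for $r<r_0$ and $w_1\le0$ for $r>r_0$, while $\phi$ is positive and strictly decreasing. So the integrand is non-negative, and it vanishes only where $w_1$ does, up to a null set. Hence $w_1=0$, a contradiction. \qed

\subsection{Orbital stability}
We show that the ground states are isolated, by analyticity of the mass along the local branch. Since $u\mapsto u^p$ is not analytic at $0$, we measure perturbations relative to $\phi$.

The map $\cl_+:X_s\to X_s^*$ is an injective compact perturbation of $\ch+1$, so it is invertible. The following bound is proved in the Appendix.

\begin{lemma}\label{ratio}
For real radial $f\in L^\infty$, let $h=\phi^{-1}\cl_+^{-1}(\phi f)$. If $s<1$, then $\|h\|_{L^\infty}\le C\|f\|_{L^\infty}$. If $s=1$, then $|h(0)|+\|h'\|_{L^\infty}\le C\|f\|_{L^\infty}$.
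\end{lemma}

\begin{proposition}\label{finite}
The set $\cg$ of ground states of \eqref{min} is finite.
\end{proposition}

\begin{proof}
Fix $\phi\in\cg$. By the implicit function theorem, the real solutions $(u,\tau)\in X_s\times\R$ of $(\ch+\omega+\tau)u=|u|^{p-1}u$ near $(\phi,0)$ form a $C^1$ curve $u=\phi_\tau$. We claim that, for small $\tau$, $\phi_\tau$ is positive and $P[\phi_\tau]$ is real-analytic in $\tau$.

With $f$ and $h$ as in Lemma \ref{ratio}, try $u=\phi(1+h)$ if $s<1$, and $u=\phi e^h$ if $s=1$. Substitution turns the equation into
\begin{align*}
f&=-\tau(1+h)+\phi^{p-1}\big[(1+h)^p-1-ph\big]&&(s<1),\\
f&=-\tau+(h')^2+\phi^{p-1}\big[e^{(p-1)h}-1-(p-1)h\big]&&(s=1).
\end{align*}
By Lemma \ref{ratio}, each right side is a convergent power series in $(f,\tau)\in L^\infty_{rad}\times\R$ near $0$, with values in $L^\infty_{rad}$. For $s=1$ we use here that $\phi\le Ce^{-r}$ (Proposition \ref{apost}) and that
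\begin{equation}\label{series}
\|e^{-br}h^k\|_{L^\infty}\le k!\,(C_b\|f\|_{L^\infty})^k\qquad\text{for } b>0,\ k\ge1 .
\end{equation}
Each right side vanishes at $(0,0)$, together with its derivative in $f$. The analytic implicit function theorem gives an analytic solution $f(\tau)$ with $f(0)=0$, and hence positive solutions $u(\tau)$.

For $s<1$, the function $u(\tau)=\phi+\cl_+^{-1}(\phi f(\tau))$ is analytic in $X_s$. For $s=1$, \eqref{series} shows that $e^{r/2}u(\tau)$ is analytic in $L^\infty$. The equation and the polynomial growth of $V$ then give $\Delta u(\tau)\to\Delta\phi$ in $L^2$ and $u(\tau)\to\phi$ in $X_s$ as $\tau\to0$. In both cases $u(\tau)=\phi_\tau$ for small $\tau$, and the claim follows.

The set $\cg$ is compact by Proposition \ref{comp}, and the multiplier $\omega=\lambda^{-1}\big(\int\phi^{p+1}-\dpr{\ch\phi}\phi\big)$ is continuous on it. If $\cg$ is infinite, its accumulation points form a non-empty compact set. Let $\phi$ be one with the largest $\omega$. The ground states near $\phi$ lie on the curve $\phi_\tau$. So $P[\phi_\tau]=\lambda$ along a sequence $0\ne\tau\to0$, and by analyticity for all small $\tau$. Then
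$$
\frac d{d\tau}E[\phi_\tau]=-\frac{\omega+\tau}2\,\frac d{d\tau}P[\phi_\tau]=0 .
$$
Thus each $\phi_\tau$ belongs to $\cg$ and is an accumulation point of it, with multiplier $\omega+\tau$. Taking $\tau>0$ contradicts the choice of $\phi$.
\end{proof}

\begin{proof}[Proof of stability in Theorem \ref{th2}]
By Theorem \ref{th1} and Proposition \ref{finite}, the minimizers form finitely many disjoint circles $\{e^{i\theta}\psi:\theta\in\R\}$, $\psi\in\cg$. We may assume $\epsilon$ so small that their open $\epsilon$-neighborhoods in $L^2$ are disjoint.

By Proposition \ref{comp} and the conservation laws, there is $\delta\in(0,\epsilon)$ such that, under \eqref{data}, each $u(t)$ is within $\epsilon/2$ in $X_s$ of one of the circles. Since $u$ is continuous in $L^2$, this circle does not depend on $t$. At $t=0$ it is the circle through $\phi$.
\end{proof}

\subsection{Closeness in $H^s$ alone is not enough}\label{sec:ex}
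Take $n=s=1$, $p=3$ and $V=\sqrt{1+x^2}$. Since $|V'|\le1$, the group $e^{it\ch}$ acts continuously on the algebra $H^1(\R)$, so \eqref{nls} is locally well-posed there. The time derivative of $\frac12\|u_x\|_{L^2}^2-\frac14\|u\|_{L^4}^4$ is at most $\|u\|_{L^2}\|u_x\|_{L^2}$, so solutions are global. The mass and the energy are conserved, the latter being $+\infty$ outside $X_1$. Thus the hypothesis of \cite{SS} holds.

Let $u(0)=\phi+\delta\chi(\cdot-y)$, where $\chi\in C_c^\infty$, $\|\chi\|_{H^1}=1$, and $\delta>0$ is arbitrarily small. Then $xu(0)\in L^2$, and $E[u(0)]\to\infty$ as $y\to\infty$. Suppose that $\|u(t)\|_{H^1}\le K:=\|\phi\|_{H^1}+1$ for all $t\ge0$. Then $\int V|u|^2\ge2E[u(0)]-K^2$. Since $xV'\ge V-1$, the virial identity gives
$$
\frac{d^2}{dt^2}\int x^2|u|^2dx=8\|u_x\|_{L^2}^2-2\|u\|_{L^4}^4-4\int xV'|u|^2dx\le16K^2-8E[u(0)] .
$$
For large $y$ the right side is a negative constant, which is impossible. So the solution leaves the unit $H^1$-neighborhood of the orbit of $\phi$, although it starts at distance $\delta$.

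\appendix

\section{A posteriori bounds and the proof of Lemma \ref{ratio}}

\begin{proposition}\label{apost}
Let $v\in X_s$ be real and solve $(\ch+1)v=g$, where $g\in L^2+L^{\frac{p+1}p}$ and $|g|\le C(1+|v|^p)$. Then $v\in L^\infty$. In particular, every ground state $\phi$ is bounded. Moreover, for some $R\ge1$,
$$
\phi(r)\le C(1+r)^{-n-2s}\quad(s<1),\qquad\quad \phi(r)\le\phi(r_1)e^{-(r-r_1)}\ \text{ for }r\ge r_1\ge R\quad(s=1).
$$
\end{proposition}

\begin{proof}
Test the equation with $(\pm v-G*|g|)_+\in X_s$. By \eqref{markov} and $V\ge0$, we get $|v|\le G*|g|$. Suppose that $v\in L^\ell$ for some $\ell\ge p+1$, as is true for $\ell=p+1$. Then $g\in L^{\ell/p}+L^\infty$. By Young's inequality and $v\in L^2$, we obtain $v\in L^{k}$ for all $k\in[\ell,\infty]$ with $\frac1{k}>\frac p\ell-\frac{2s}n$. Now
$$
\frac p\ell-\frac{2s}n\le\frac1\ell-\Big(\frac{2s}n-\frac{p-1}2\Big),
$$
and the bracket is positive. So finitely many steps give $v\in L^\infty$. This applies to $\phi$, with $g=(1-\omega)\phi+\phi^p$.

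For large $R$, we now have $(A+1)\phi=(1-\omega-V+\phi^{p-1})\phi\le C1_{B_R}$. For $s<1$, the same testing gives $\phi\le CG*1_{B_R}$, and the decay of $G$ gives the bound. For $s=1$, use $(-\Delta+1)e^{-r}\ge0$ and the maximum principle on $r>r_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ratio}]
Let $\|f\|_{L^\infty}\le1$ and $v=\cl_+^{-1}(\phi f)=\phi h$. By Proposition \ref{apost}, $v$ is bounded, and by the closed graph theorem $\|v\|_{L^\infty}\le C$. We construct a barrier $\psi>0$, bounded below on balls, with $\cl_+\psi\ge c\phi$ for large $|x|$, where $c>0$.

If $s<1$, take $\psi=\phi-\chi$, where $0\ne\chi\in C_c^\infty$ and $0\le\chi\le\phi/2$. By \eqref{off} and the decay of $\phi$, for large $|x|$,
$$
\cl_+\psi\ge c_1|x|^{-n-2s}-(p-1)\phi^p\ge c\phi .
$$
If $s=1$, take $\psi=\phi^{1-\theta}$ with $\theta=\min\{\frac12,p-1\}$. By concavity, $-\Delta\psi\ge-(1-\theta)\phi^{-\theta}\Delta\phi$. So, for large $|x|$,
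$$
\cl_+\psi\ge\big(\theta(V+\omega)-p\phi^{p-1}\big)\psi\ge c\phi .
$$

Enlarge $R$ so that these bounds and $V+\omega-p\phi^{p-1}\ge1$ hold for $|x|\ge R$. For a large constant $C$, the functions $d=\pm v-C\psi$ satisfy $d\le0$ in $B_R$ and $\cl_+d\le0$ outside. Hence $d\le0$ everywhere. For $s<1$ this follows by testing with $d_+$ and using \eqref{markov}. For $s=1$ it is the usual maximum principle, since the radial $H^1$ function $v$ tends to $0$ at infinity. Thus $|v|\le C\psi$, which finishes the case $s<1$.

For $s=1$ we have obtained $|h(0)|\le C$ and $\phi^{p-1}|h|\le C$. The functions $v$ and $\phi$ are $C^1$, since their Laplacians are locally bounded. With $\rho=r^{n-1}\phi^2$, the equation $\cl_+(\phi h)=\phi f$ reads
$$
-(\rho h')'=\rho\,\big(f+(p-1)\phi^{p-1}h\big),\qquad\text{so}\qquad|(\rho h')'|\le C\rho .
$$
The function $\rho h'=r^{n-1}(v'\phi-v\phi')$ vanishes at $r=0$. It is integrable and has an integrable derivative, so it also tends to $0$ at infinity. Therefore
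$$
|h'(r)|\le\frac C{\rho(r)}\min\Big\{\int_0^r\rho\,dt,\ \int_r^\infty\rho\,dt\Big\}.
$$
The first integral is at most $C\rho(r)$ for $r\le R$. The second is at most $C\rho(r)$ for $r\ge R$, by Proposition \ref{apost}.
\end{proof}

\end{document}
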